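\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}

\title{On the Strength of Intuitionistic Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rp}{\Vdash_{\mathrm p}}
\newcommand{\ra}{\Vdash_{\mathrm a}}
\newcommand{\re}{\Vdash_{\varepsilon}}
\newcommand{\pp}{\mathrm p}
\newcommand{\ac}{\mathrm a}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tc}{\operatorname{tc}}
\newcommand{\all}{\operatorname{all}}
\newcommand{\Th}{\mathit{Th}}
\newcommand{\M}{\mathcal M}

\begin{document}

\begin{abstract}
It is an open problem, going back to Friedman and \v{S}\v{c}edrov, whether $ZF$ proves the consistency of intuitionistic Zermelo--Fraenkel set theory with Replacement. We prove that it does as soon as either one of the axioms Power Set and Replacement is restricted to tame sets, all other axioms being unrestricted. A set is tame if it is an image of a subset of a transfinitely iterated power set $V_\alpha(a)$, where equality on $a$ and on $\alpha$ is stable under double negation. Classically every set is tame.

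With Collection in place of Replacement, both restricted theories are equiconsistent with $ZF$. So in each of them Replacement has strictly smaller consistency strength than Collection. The proof uses a modified realizability model of height $(\beth_{\omega_1})^+$. We do not settle the problem for the theory with no restriction.
\end{abstract}

\maketitle

\section{Introduction}

Intuitionistic Zermelo--Fraenkel set theory has two standard versions. The theory $IZF_R$, studied by Myhill \cite{myhi73}, has the Replacement schema, and the theory $IZF$ has the Collection schema. Under classical logic each of them becomes $ZF$. Friedman \cite{frie73} interpreted $ZF$ in $IZF$ by a negative translation. Powell \cite{powe75} gave another negative interpretation, based on an additional axiom of double complement. Friedman and \v{S}\v{c}edrov \cite{frsc85} proved that Collection is not derivable in $IZF_R$; see also Goodman \cite{good85}. They also state that the two theories have different provably recursive functions. Such a comparison does not give a consistency proof, and we make no use of it. The question whether $ZF$ proves the consistency of $IZF_R$ has remained open (see, for example, \cite{cros}).

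Upper bounds are known when an impredicative axiom is removed. Constructive set theory $CZF$ with full Separation has the strength of second order arithmetic \cite{luba06}. With Power Set instead, it has the strength of Power Kripke--Platek set theory \cite{rath12}. These theories are weak although they contain Collection, so the results do not distinguish the two schemata. In the opposite direction, Carneiro \cite{carn26} showed that the type theory of Lean proves the consistency of $ZF$ without any choice or description operator, provided that excluded middle is assumed.

In this paper we keep full Separation and weaken $IZF_R$ in a way that does not affect the strength of its Collection version. We call a set \textit{separated} if equality between its elements is stable under double negation. We call a set \textit{tame} if it is an image of a subset of $V_\alpha(a)$, the $\alpha$th cumulative power set over $a$, where the set $a$ and the ordinal $\alpha$ are separated. Every set with a tight apartness relation is separated, and so is every ordinal satisfying trichotomy. The tame sets therefore include all finite types over the usual spaces of constructive mathematics, with their full power sets, and the transfinite types along trichotomous ordinals.

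The theory $TP_R$ is $IZF_R$ with Power Set restricted to tame sets. The theory $TD_R$ is $IZF_R$ with Replacement restricted to tame domains (transitive closures are retained). The theories $TP_C$ and $TD_C$ are their versions with Collection. We prove the following.
\begin{enumerate}
\item $TP_C$ and $TD_C$ are equiconsistent with $ZF$.
\item $ZF$ proves the consistency of $TP_R$ and of $TD_R$.
\end{enumerate}
The first statement is an adaptation of Friedman's theorem; the second is the main result. It is a partial answer to the question above. The consistency of $IZF_R$ itself is not proved here.

Our model uses Kreisel's modified realizability \cite{krei59}, in the form with potential and actual realizers studied by van Oosten \cite{oost97}. Sets are represented by names in the style of McCarty \cite{mcca86}. Maschio and Streicher \cite{mast15} showed that modified realizability gives a model of $IZF$. We use only a set of names, so we have to find a reason why the values of a function have bounded rank. The reason lies in the realizer of uniqueness. It must act on potential realizers of $x=x'$, and these exist even when $x$ and $x'$ are different. This lets us compare the value at $x$ with the value at one of a small number of representatives $x'$.

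In section 2 we define the theories, and in section 3 we interpret $ZF$ in their Collection versions. In section 4 we construct the model. Sections 5 and 6 establish closure properties of sets that have few representatives; section 6 contains the comparison just described. In section 7 we check Replacement and Power Set, and in section 8 we compare the strengths of the theories.

We end the Introduction with some conventions. Unless stated otherwise, a theory has intuitionistic predicate logic with equality. The formula $\neg\varphi$ stands for $\varphi\to\bot$. A formula $\varphi$ is \textit{stable} if $\neg\neg\varphi\to\varphi$. Formulas in schemata may have parameters that are not shown. Our metatheory in sections 4--7 is $ZFC$.

\section{Axiomatic theories $TP$ and $TD$}

\subsection{The basic theory}
The language has the predicate symbols $=$ and $\in$. The theory $B$ has the following axioms.
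\begin{enumerate}
\item Extensionality: $\forall z(z\in x\leftrightarrow z\in y)\to x=y$.
\item Pairing: $\exists s(x\in s\wedge y\in s)$.
\item Transitive containment: $\exists t(s\subseteq t\wedge(\forall x\in t)\,x\subseteq t)$.
\item Infinity: $\exists s(\varnothing\in s\wedge(\forall x\in s)\,x\cup\{x\}\in s)$.
\item Separation: $\exists b\,\forall x(x\in b\leftrightarrow x\in s\wedge\varphi(x))$, for any formula $\varphi$.
\item $\in$-induction: $\forall x((\forall y\in x)\varphi(y)\to\varphi(x))\to\forall x\varphi(x)$, for any formula $\varphi$.
\end{enumerate}

Axioms 3 and 5 give the union of a set $s$ and its least transitive superset $\tc(s)$. Functions and the set $\omega$ are defined as usual; equality on $\omega$ is decidable. An \textit{ordinal} is a transitive set of transitive sets.

The remaining axioms are stated for a given set $s$:
\begin{align*}
Pow(s):&\quad \exists b\,\forall y(y\subseteq s\to y\in b);\\
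Rep(s):&\quad (\forall x\in s)\exists!y\,\varphi(x,y)\to\exists b(\forall x\in s)(\exists y\in b)\varphi(x,y);\\
Coll(s):&\quad (\forall x\in s)\exists y\,\varphi(x,y)\to\exists b(\forall x\in s)(\exists y\in b)\varphi(x,y).
\end{align*}
Here $\varphi$ is any formula. The theory $IZF_R$ is $B$ with $Pow(s)$ and $Rep(s)$ for all $s$. The theory $IZF$ is $B$ with $Pow(s)$ and $Coll(s)$ for all $s$.

\subsection{Tame sets}
\begin{definition}\label{def:tame}
\begin{enumerate}
\item A set $a$ is \textbf{separated} if
\[(\forall x\in a)(\forall y\in a)(\neg\neg\,x=y\to x=y).\]
\item Suppose $a$ is separated. A \textbf{hierarchy} over $a$ is a function $f$, whose domain is a separated ordinal, such that for all $\beta$ in the domain and all $z$,
\[z\in f(\beta)\leftrightarrow z\in a\vee(\exists\gamma\in\beta)\,z\subseteq f(\gamma).\]
\item A set is \textbf{tame} if it is the range of a function whose domain is a subset of a value of some hierarchy.
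\end{enumerate}
\end{definition}

\begin{definition}
The theory $TP_R$ is $B$ with $Rep(s)$ for all $s$ and $Pow(s)$ for tame $s$. The theory $TD_R$ is $B$ with $Pow(s)$ for all $s$ and $Rep(s)$ for tame $s$. The theories $TP_C$ and $TD_C$ are obtained from them by changing $Rep$ to $Coll$.
\end{definition}

In these names $TP$ stands for tame powers and $TD$ for tame domains. Each of the four theories contains either Replacement or Power Set in full. So each of them proves that Cartesian products and quotient sets exist. Each of them also proves that any separated set $a$ is tame, by means of the hierarchy $\{(\varnothing,a)\}$ and the identity function. Hence with classical logic all four theories become $ZF$.

The next lemma shows that $TP_R$ provides all the hierarchies allowed by the definition.

\begin{lemma}
It is derivable in $TP_R$ that for any separated set $a$ and separated ordinal $\alpha$ there is a unique hierarchy over $a$ with domain $\alpha$.
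\end{lemma}
\begin{proof}
By $\in$-induction, two hierarchies over $a$ agree on their common arguments. We prove existence by $\in$-induction on $\alpha$. Each $\beta\in\alpha$ is a separated ordinal, so it is the domain of a hierarchy $f_\beta$. The values of $f_\beta$ are tame. So they have power sets, and Replacement gives the set
\[f(\beta)=a\cup\bigcup_{\gamma\in\beta}\mathcal P(f_\beta(\gamma)).\]
Another use of Replacement gives the function $f$ on $\alpha$. For $\gamma\in\beta\in\alpha$ the restriction of $f_\beta$ to $\gamma$ is $f_\gamma$, so $f_\beta(\gamma)=f(\gamma)$. Hence $f$ is a hierarchy.
\end{proof}

\section{Interpretation of $ZF$ in $TP_C$ and $TD_C$}

We follow Friedman's method \cite{frie73}. The only additional point is that Power Set and Collection are needed just for separated sets.

\begin{theorem}\label{theorem:int}
$ZF$ is interpretable, by a negative translation, in $TP_C$ and in $TD_C$.
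\end{theorem}
\begin{proof}
We argue in either theory. First we define a relation $\sim$ such that
\begin{equation}\label{eq:sim}
x\sim y\leftrightarrow(\forall u\in x)\neg\neg(\exists v\in y)(u\sim v)\wedge(\forall v\in y)\neg\neg(\exists u\in x)(u\sim v).
\end{equation}
For a transitive set $t$, the right side defines a monotone operator $\Gamma$ on subsets of $t\times t$. By Separation, the intersection of all $R\subseteq t\times t$ with $\Gamma(R)\subseteq R$ is a set $R_t$, and it is a fixed point of $\Gamma$. By $\in$-induction, $R_t$ and $R_{t'}$ agree on $t\cap t'$. We put $x\sim y$ if $(x,y)\in R_t$ for some transitive $t$. Then (\ref{eq:sim}) holds, so $\sim$ is stable. By $\in$-induction it is an equivalence relation.

Denote $x\mathrel{E}y$ the formula $\neg\neg(\exists v\in y)(x\sim v)$. By (\ref{eq:sim}), $E$ respects $\sim$ in both arguments. The formula $\varphi^*$ is obtained from $\varphi$ by changing $=$ to $\sim$ and $\in$ to $E$, and putting $\neg\neg$ before each disjunction and existential quantifier. Every $\varphi^*$ is stable and respects $\sim$. So the translation is sound for classical logic with equality, and
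\[((\forall x\in s)\varphi)^*\leftrightarrow(\forall x\in s)\varphi^*,\qquad((\exists x\in s)\varphi)^*\leftrightarrow\neg\neg(\exists x\in s)\varphi^*.\]
These equivalences give the translations of Pairing, Transitive containment and $\in$-induction. Extensionality follows from (\ref{eq:sim}). For Separation we take $\{x\in s\mid\varphi^*(x)\}$. For Infinity we take $\omega$, since $z\mathrel E(x\cup\{x\})$ is equivalent to $\neg\neg(z\mathrel E x\vee z\sim x)$.

Now fix $s$ and denote $Q$ the quotient of $s$ by $\sim$. Since $\sim$ is stable, $Q$ and all its subsets are separated, hence tame.

\textit{Power Set.} There is a set $b$ containing $\bigcup c$ for every $c\subseteq Q$. In $TD_C$ we take $\mathcal P(s)$, and in $TP_C$ we apply Replacement to $\mathcal P(Q)$. Suppose $(y\subseteq s)^*$. Then $y\sim\{x\in s\mid x\mathrel E y\}$. The latter set is a union of equivalence classes, so $y\mathrel E b$.

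\textit{Collection.} Suppose $(\forall x\in s)\neg\neg\exists y\,\varphi^*(x,y)$. Denote
\[Q'=\{q\in Q\mid\exists y(\forall x\in q)\varphi^*(x,y)\}.\]
By $Coll(Q')$ there is $b$ such that $(\forall q\in Q')(\exists y\in b)(\forall x\in q)\varphi^*(x,y)$. If $x\in s$ and $\varphi^*(x,y)$ for some $y$, then the class of $x$ is in $Q'$. Therefore $(\forall x\in s)\neg\neg(\exists y\in b)\varphi^*(x,y)$.
\end{proof}

\section{Realizability model $\M$}

\subsection{Notations}
We fix the cardinals
\[\mu=\beth_{\omega_1},\qquad\theta=\mu^+.\]
Thus, $\mu$ is a strong limit cardinal of cofinality $\omega_1$, and $\theta$ is regular. The letters $\kappa,\lambda,\nu$ range over $\{\omega_1,\mu,\theta\}$.

We fix a recursive bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$ with $\langle0,0\rangle=0$. Its projections are denoted $(e)_0$ and $(e)_1$, and $e^-=\langle(e)_1,(e)_0\rangle$.

The value of the partial recursive function with index $e$ at $n$ is denoted $e\cdot n$; application associates to the left. We use an acceptable numbering in which $0\cdot n=0$ for all $n$. The expression $\Lambda n.t$ denotes an index of the function $n\mapsto t$, given by the $s$-$m$-$n$ theorem. A statement that an expression realizes a formula includes the claim that the expression is defined.

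The letter $\varepsilon$ ranges over two symbols, $\pp$ (potential) and $\ac$ (actual).

\subsection{Definition of the model}
\begin{definition}
\textbf{Names} are defined inductively. A name is a pair $x=(x^\pp,x^\ac)$, where $x^\pp$ is a set of pairs $(n,y)$ with $1\leqslant n<\omega$ and $y$ a name, and $x^\ac\subseteq x^\pp$. We call $n$ the \textit{tag} of $(n,y)$. The \textit{rank} of a name is
\[\rk(x)=\sup\{\rk(y)+1\mid(n,y)\in x^\pp\}.\]
The domain of the model $\M$ is the set of all names of rank less than $\theta$.
\end{definition}

From now on quantifiers over names range over this set.

\begin{definition}
For a number $e$ and a formula $\varphi$ whose parameters are names, the \textbf{realizability} relations $e\rp\varphi$ and $e\ra\varphi$ are defined as follows.
\begin{enumerate}
\item $e\rp x\in y$ iff $(e)_0=0$, or there is $z$ with $((e)_0,z)\in y^\pp$ and $(e)_1\rp x=z$.
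\item $e\ra x\in y$ iff there is $z$ with $((e)_0,z)\in y^\ac$ and $(e)_1\ra x=z$.
\item $e\re x=y$ iff $(e)_0\cdot n\re z\in y$ for all $(n,z)\in x^\varepsilon$, and $(e)_1\cdot n\re z\in x$ for all $(n,z)\in y^\varepsilon$. For $\varepsilon=\ac$ we also require $e\rp x=y$.
\item $e\rp\bot$ iff $e=0$; the relation $e\ra\bot$ never holds.
\item $e\re\varphi\wedge\psi$ iff $(e)_0\re\varphi$ and $(e)_1\re\psi$.
\item $e\re\varphi\vee\psi$ iff either $(e)_0=0$ and $(e)_1\re\varphi$, or $(e)_0\neq0$ and $(e)_1\re\psi$.
\item $e\re\varphi\to\psi$ iff $e\cdot n\re\psi$ whenever $n\re\varphi$. For $\varepsilon=\ac$ we also require $e\rp\varphi\to\psi$.
\item $e\re\forall x\varphi(x)$ iff $e\re\varphi(x)$ for every name $x$.
\item $e\re\exists x\varphi(x)$ iff $e\re\varphi(x)$ for some name $x$.
\end{enumerate}
Clauses 1--3 are a recursion on the natural sum of the two ranks.
\end{definition}

Next we extend the language by three unary predicate symbols $\Th_\kappa$.

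\begin{definition}\label{def:thin}
A name $c$ is \textbf{$\kappa$-thin} if there is a function $\chi$ on $c^\pp$, with fewer than $\kappa$ values, such that:
\begin{enumerate}
\item[(T1)] if $(n,x),(n,x')\in c^\pp$ and $\chi(n,x)=\chi(n,x')$, then $(n)_1\rp x=x'$;
\item[(T2)] if $(n,x)\in c^\ac$, then $(n)_1\ra x=x$.
\end{enumerate}
We call $\chi$ a \textit{colouring} of $c$. Realizability is extended to the new language by the clause:
\[e\re\Th_\kappa(s)\quad\text{iff}\quad e\re s\subseteq c\ \text{ for some $\kappa$-thin name }c.\]
\end{definition}

Thus, a tag of a thin name contains one number with two roles. It identifies potentially all members with this tag and a given colour. It also identifies actually each actual member with itself.

A family of formulas with names as parameters is \textit{realized uniformly} if a single number is an actual realizer of all of them. A formula \textit{holds in} $\M$ if the family of all its instances is realized uniformly. For example, $\Th_\kappa(c)$ is realized uniformly for $\kappa$-thin names $c$, by $\Lambda u.u$.

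\subsection{Facts about the model}
In this subsection formulas are taken in the extended language. The arguments are the usual ones for set-theoretic realizability \cite{mcca86}, with an extra case for the tag $0$.

\begin{lemma}\label{lemma:logic}
\begin{enumerate}
\item $0\rp\varphi$ for every $\varphi$, and $e\ra\varphi$ implies $e\rp\varphi$.
\item There is a number $\rho$ such that $\rho\ra x=x$ for all $x$. So $\langle n,\rho\rangle\re x\in y$ whenever $(n,x)\in y^\varepsilon$.
\item If $e\re x=y$, then $e^-\re y=x$.
\item There is a total recursive operation $*$ such that $d\re x=y$ and $e\re y=z$ imply $d*e\re x=z$.
\item Intuitionistic predicate logic with equality is sound for $\M$, and $\bot$ does not hold in $\M$. In particular, for each formula $\varphi(x)$ there is a number $\ell_\varphi$, independent of the parameters, such that $d\re x=y$ and $w\re\varphi(x)$ imply $\ell_\varphi\cdot d\cdot w\re\varphi(y)$.
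\end{enumerate}
\end{lemma}
\begin{proof}
Part 1 is proved by induction on $\varphi$; for $\Th_\kappa$ note that the empty name is thin. Part 3 follows from the definition.

2. By the recursion theorem take $r$ with $r\cdot n=\langle n,\langle r,r\rangle\rangle$. Put $\rho=\langle r,r\rangle$ and use induction on $\rk(x)$.

4. By the recursion theorem we define $*$ together with a partial operation $\triangleright$. If $(u)_0=0$, put $u\triangleright e=0$. Otherwise compute $u'=(e)_0\cdot(u)_0$ and put
\[u\triangleright e=\langle(u')_0,\ (u)_1*(u')_1\rangle.\]
Further, put
\[d*e=\big\langle\Lambda n.((d)_0\cdot n)\triangleright e,\ \ \Lambda n.((e)_1\cdot n)\triangleright d^-\big\rangle.\]
We prove part 4 together with the following statement: if $u\re x\in y$ and $e\re y=z$, then $u\triangleright e\re x\in z$. The proof is by induction on $\rk(y)$, first for $\pp$ and then for $\ac$.

If $(u)_0=0$ or $(u')_0=0$, then $\varepsilon=\pp$ and the statement is trivial. Otherwise there are $((u)_0,y_1)\in y^\varepsilon$ and $((u')_0,z_1)\in z^\varepsilon$ with $(u)_1\re x=y_1$ and $(u')_1\re y_1=z_1$. The inductive assumption for $y_1$ gives the statement. Part 4 for $y$ follows by applying the statement to $e$ and to $d^-$.

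5. The logical axioms are realized by the usual combinators, which act in the same way on potential and on actual realizers. The axiom $\bot\to\varphi$ is realized by $0$, and the quantifier axioms by $\Lambda u.u$. Modus ponens corresponds to application, and the quantifier rules do not change the realizer.

Parts 2--4 and the operation $\triangleright$ give the equality axioms for $=$ and for the right argument of $\in$. If $d\re x'=x$ and $u\re x\in y$, then $\langle(u)_0,d*(u)_1\rangle\re x'\in y$. Finally, a realizer of $x=y\to(x\subseteq c\to y\subseteq c)$ for all $x,y,c$ also realizes $x=y\to(\Th_\kappa(x)\to\Th_\kappa(y))$.
\end{proof}

\begin{lemma}\label{lemma:all}
For each formula $\varphi(x)$ there is a total recursive function $\all_\varphi$, independent of the parameters, with the following property. If $f\cdot n\rp\varphi(x)$ for all $(n,x)\in s^\pp$, then
\[\all_\varphi(f)\rp(\forall x\in s)\varphi(x).\]
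If in addition $f\cdot n\ra\varphi(x)$ for all $(n,x)\in s^\ac$, then this realizer is actual.
\end{lemma}
\begin{proof}
Put $\all_\varphi(f)\cdot u=0$ if $(u)_0=0$. Otherwise put
\[\all_\varphi(f)\cdot u\simeq\ell_\varphi\cdot((u)_1)^-\cdot(f\cdot(u)_0).\qedhere\]
\end{proof}

For a name $s$ and a formula $\varphi(x)$ we define the name $s|\varphi$ by
\[(s|\varphi)^\varepsilon=\{(\langle n,w\rangle,x)\mid(n,x)\in s^\varepsilon,\ w\re\varphi(x)\}.\]
Clearly, $\rk(s|\varphi)\leqslant\rk(s)$. For a name $y$ we denote $s_y$ the name $s|(x\in y)$.

\begin{theorem}[Soundness for $B$ and Power Set]\label{theorem:sound}
The axioms of $B$, with the schemata taken in the extended language, hold in $\M$. The axiom $\forall s\,Pow(s)$ also holds in $\M$.
\end{theorem}
\begin{proof}
\textit{Extensionality} is realized by $\Lambda e.\langle\Lambda n.(e)_0\cdot\langle n,\rho\rangle,\ \Lambda n.(e)_1\cdot\langle n,\rho\rangle\rangle$.

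\textit{Separation.} We apply Lemma \ref{lemma:all} to the two functions $\langle n,w\rangle\mapsto\langle\langle n,\rho\rangle,w\rangle$ and $n\mapsto\Lambda w.\langle\langle n,w\rangle,\rho\rangle$. This gives uniform realizers of
\[(\forall x\in s|\varphi)(x\in s\wedge\varphi(x))\quad\text{and}\quad(\forall x\in s)(\varphi(x)\to x\in s|\varphi).\]
With Extensionality we also obtain that
\begin{equation}\label{eq:subset}
y\subseteq s\to y=s_y\quad\text{is realized uniformly in $s$ and $y$.}
\end{equation}

\textit{$\in$-induction.} Take $i$ with $i\cdot f\simeq f\cdot\all_\varphi(\Lambda n.i\cdot f)$. Suppose $f$ is a potential realizer of the premise. Then $i\cdot f\rp\varphi(x)$ by induction on $\rk(x)$. If $f$ is an actual realizer, a second induction gives $i\cdot f\ra\varphi(x)$.

For the other axioms we use the names $\mathbf v_\alpha$ $(\alpha<\theta)$ with
\[\mathbf v_\alpha^\pp=\mathbf v_\alpha^\ac=\{(1,x)\mid\rk(x)<\alpha\}.\]
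We have $\rk(\mathbf v_\alpha)\leqslant\alpha$, and $\langle1,\rho\rangle\ra x\in\mathbf v_\alpha$ whenever $\rk(x)<\alpha$. By Lemma \ref{lemma:all}, $x\subseteq\mathbf v_\alpha$ is realized uniformly for all $x,\alpha$ with $\rk(x)\leqslant\alpha$. By the same lemma, the transitivity of $\mathbf v_\alpha$ is realized uniformly in $\alpha$. This gives \textit{Pairing} and \textit{Transitive containment}.

\textit{Power Set.} By (\ref{eq:subset}) we can take $b=\mathbf v_{\rk(s)+1}$.

\textit{Infinity.} For a name $x$ of finite rank $k$ denote $x^+=\mathbf v_{k+1}|(z\in x\vee z=x)$. This name has finite rank, and $x^+=x\cup\{x\}$ is realized uniformly in $x$. The empty name also has finite rank. So by Lemma \ref{lemma:all} we can take $s=\mathbf v_\omega$.
\end{proof}

\section{Thin sets in the model $\M$}

When we argue inside $\M$, we read $\Th_\kappa(s)$ as ``the set $s$ is $\kappa$-thin''.

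\begin{lemma}\label{lemma:thin}
The following hold in $\M$.
\begin{enumerate}
\item A subset of a $\kappa$-thin set is $\lambda$-thin, for $\kappa\leqslant\lambda$.
\item Every pair $\{x,y\}$ is $\omega_1$-thin.
\item Every separated set is $\omega_1$-thin.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Transitivity of $\subseteq$ holds in $\M$, and a $\kappa$-thin name is $\lambda$-thin.

2. Take $c^\pp=c^\ac=\{(\langle1,\rho\rangle,x),(\langle2,\rho\rangle,y)\}$ with one colour. The formula $x\in c\wedge y\in c$ is realized uniformly.

3. Suppose $e$ is a potential realizer of ``$s$ is separated''. For each tag $n$ occurring in $s^\pp$ put
\[k_n=e\cdot\langle n,\rho\rangle\cdot\langle n,\rho\rangle\cdot0.\]
We always have $0\rp\neg\neg\,x=x'$. So $k_n\rp x=x'$ for all $(n,x),(n,x')\in s^\pp$.

The formula $\neg\,x=x$ has no actual realizer, so $0\ra\neg\neg\,x=x$. Hence, if $e$ is an actual realizer and $(n,x)\in s^\ac$, then $k_n\ra x=x$.

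Define $c^\pp=\{(\langle n,k_n\rangle,x)\mid(n,x)\in s^\pp\}$. If $e$ is actual, define $c^\ac$ from $s^\ac$ in the same way; otherwise put $c^\ac=\varnothing$. Then $c$ is thin with one colour. Lemma \ref{lemma:all}, applied to $\Lambda n.\langle\langle n,k_n\rangle,\rho\rangle$, computes from $e$ a potential realizer of $s\subseteq c$. It is actual when $e$ is.
\end{proof}

\begin{lemma}\label{lemma:power}
It holds in $\M$ that the power set of a $\mu$-thin set is $\mu$-thin.
\end{lemma}
\begin{proof}
It is sufficient to find for each $\mu$-thin name $c$ a $\mu$-thin name $b$ such that $\forall y(y\subseteq c\to y\in b)$ is realized uniformly in $c$. Let $\chi$ be a colouring of $c$ with $\sigma<\mu$ values. Take $f$ with
\[f\cdot\langle n,w\rangle=\langle\langle n,w\rangle,(n)_1\rangle\]
and denote $k=\langle f,f\rangle$. Define
\[b^\pp=b^\ac=\{(\langle1,k\rangle,c_y)\mid y\text{ is a name}\}.\]
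Then $\rk(b)\leqslant\rk(c)+1$. The required uniform realizer exists by (\ref{eq:subset}).

We colour the member $(\langle1,k\rangle,c_y)$ with the set
\[\{(n,w,\chi(n,x))\mid(\langle n,w\rangle,x)\in c_y^\pp\}.\]
There are at most $2^{\sigma+\aleph_0}<\mu$ colours.

To check (T1), suppose $c_y$ and $c_{y'}$ have the same colour and $(\langle n,w\rangle,x)\in c_y^\pp$. Then there is $(\langle n,w\rangle,x')\in c_{y'}^\pp$ with $\chi(n,x')=\chi(n,x)$. By (T1) for $c$ we have $(n)_1\rp x=x'$, so $f\cdot\langle n,w\rangle\rp x\in c_{y'}$. The other inclusion is symmetric. So $k\rp c_y=c_{y'}$.

To check (T2), suppose $(\langle n,w\rangle,x)\in c_y^\ac$. Then $(n,x)\in c^\ac$, so $(n)_1\ra x=x$ and $f\cdot\langle n,w\rangle\ra x\in c_y$. Together with $k\rp c_y=c_y$ this gives $k\ra c_y=c_y$.
\end{proof}

\section{Unions in the model $\M$}

A potential realizer of $z=z'$ need not bound the rank of $z$, because it can answer with the tag $0$. So we remove from $z$ the members on which this happens.

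\begin{definition}
For a name $z$ and a number $d$, the \textbf{pruned} name $z^{[d]}$ is defined by recursion on $\rk(z)$. The set $(z^{[d]})^\varepsilon$ consists of all pairs $(n,y^{[d']})$ such that
\[(n,y)\in z^\varepsilon\quad\text{and}\quad(d)_0\cdot n=\langle m,d'\rangle\ \text{ for some }m\neq0.\]
\end{definition}

\begin{lemma}\label{lemma:prune}
There is a total recursive function $\tau$ with the following properties.
\begin{enumerate}
\item If $d\rp z=z'$, then $\rk(z^{[d]})\leqslant\rk(z')$.
\item If $d\re z=z'$ for some $z'$, then $\tau(d)\re z=z^{[d]}$ and $\tau(d)\re z^{[d]}=z$.
\end{enumerate}
\end{lemma}
\begin{proof}
By the recursion theorem we define $\tau(d)=\langle f,f\rangle$, where $f\cdot n$ first computes $(d)_0\cdot n=\langle m,d'\rangle$ and then returns
\[f\cdot n=\begin{cases}0&\text{if }m=0,\\ \langle n,\tau(d')\rangle&\text{if }m\neq0.\end{cases}\]
Since $\tau(d)^-=\tau(d)$, the two conclusions of part 2 are equivalent. We use induction on $\rk(z)$, first for $\pp$ and then for $\ac$.

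Suppose $d\re z=z'$ and $(n,y)\in z^\varepsilon$. Then $(d)_0\cdot n=\langle m,d'\rangle\re y\in z'$. If $m=0$, then $\varepsilon=\pp$ and $f\cdot n=0\rp y\in z^{[d]}$.

If $m\neq0$, then $d'\re y=y'$ for some $(m,y')\in(z')^\varepsilon$. By the inductive assumption, $\rk(y^{[d']})\leqslant\rk(y')<\rk(z')$, and $\tau(d')$ is an $\varepsilon$-realizer of $y=y^{[d']}$ and of $y^{[d']}=y$. Hence
\[f\cdot n\re y\in z^{[d]}\quad\text{and}\quad f\cdot n\re y^{[d']}\in z.\]
Every member of $(z^{[d]})^\varepsilon$ arises in this way, and both parts follow.
\end{proof}

Neither $z^{[d]}$ nor $\tau(d)$ depends on $z'$. In the next proof we use one $z'$ to bound the rank and another to get an actual realizer.

\begin{theorem}\label{theorem:union}
Suppose $(\kappa,\lambda,\nu)$ is one of the triples
\[(\omega_1,\mu,\mu),\qquad(\mu,\omega_1,\mu),\qquad(\theta,\theta,\theta).\]
For a formula $\varphi(x,z)$ of the extended language denote $\psi(x)$ the formula
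\[\exists y\big(\Th_\lambda(y)\wedge\forall z(\varphi(x,z)\to z\in y)\big).\]
Then the following holds in $\M$:
\[\Th_\kappa(s)\wedge(\forall x\in s)\psi(x)\to\exists b\big(\Th_\nu(b)\wedge(\forall x\in s)\forall z(\varphi(x,z)\to z\in b)\big).\]
\end{theorem}

\begin{proof}
For each of the three triples, a sum of fewer than $\kappa$ cardinals below $\lambda$ is below $\nu$.

Fix the other parameters of $\varphi$ and a $\kappa$-thin name $c$ with a colouring $\chi$. We call a tuple $(n,x,v,c',w,z)$ an \textit{$\varepsilon$-instance} if $c'$ is a $\lambda$-thin name and
\[(n,x)\in c^\varepsilon,\qquad v\re\forall z'(\varphi(x,z')\to z'\in c'),\qquad w\re\varphi(x,z).\]
Every $\ac$-instance is a $\pp$-instance. We will construct a $\nu$-thin name $b$ and a partial recursive function $h$ such that
\begin{equation}\label{eq:goal}
h(n,v,w)\re z\in b\quad\text{for every $\varepsilon$-instance }(n,x,v,c',w,z).
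\end{equation}
The function $h$ will not depend on $c$ or on the parameters.

This is sufficient. Indeed, by the definition of $\Th_\lambda$ and logic, there is a fixed number $g$ such that $j\re\psi(x)$ implies $g\cdot j\re\forall z'(\varphi(x,z')\to z'\in c')$ for some $\lambda$-thin name $c'$. Applying Lemma \ref{lemma:all} to $\Lambda n.\Lambda j.\Lambda w.h(n,g\cdot j,w)$, we get a uniform realizer of
\[(\forall x\in c)\big(\psi(x)\to\forall z(\varphi(x,z)\to z\in b)\big).\]
The formula $\Th_\nu(b)$ is also realized uniformly. Since a realizer of $\Th_\kappa(s)$ is a realizer of $s\subseteq c$ for some such $c$, the theorem follows.

\begin{center}
Construction of $b$ and $h$
\end{center}

The \textit{type} of a $\pp$-instance $(n,x,v,c',w,z)$ is the triple $t=(n,\chi(n,x),v)$. There are fewer than $\kappa$ types. For each type $t$ that occurs we choose one $\pp$-instance of this type, and denote $x_t$ and $c_t$ its second and fourth components. We also choose a colouring $\chi_t$ of $c_t$ with fewer than $\lambda$ values.

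Consider any $\pp$-instance $(n,x,v,c',w,z)$, of type $t$. Put
\[u=v\cdot(\ell_\varphi\cdot(n)_1\cdot w),\qquad m=(u)_0,\qquad d=(u)_1,\]
where $\ell_\varphi$ refers to substitution for $x$. By (T1) we have $(n)_1\rp x=x_t$, so $\ell_\varphi\cdot(n)_1\cdot w\rp\varphi(x_t,z)$. The chosen instance has the same $v$. So $u$ is defined and $u\rp z\in c_t$. Hence, if $m\neq0$, there is $z_0$ such that
\begin{equation}\label{eq:potential}
(m,z_0)\in c_t^\pp\quad\text{and}\quad d\rp z=z_0.
\end{equation}

Suppose that the tuple is an $\ac$-instance. By (T2) we have $(n)_1\ra x=x$, so $\ell_\varphi\cdot(n)_1\cdot w\ra\varphi(x,z)$. Thus, the same number $u$ satisfies $u\ra z\in c'$. Hence $m\neq0$, and there is $z_1$ such that
\begin{equation}\label{eq:actual}
(m,z_1)\in(c')^\ac\quad\text{and}\quad d\ra z=z_1.
\end{equation}

The following two numbers depend only on $u$:
\[q=\tau(d)*d,\qquad k=(q*(m)_1)*q^-.\]
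We define $b^\varepsilon$ as the set of all pairs $(\langle u,k\rangle,z^{[d]})$ obtained from $\varepsilon$-instances with $m\neq0$. Clearly, $b^\ac\subseteq b^\pp$ and the tags are not zero. By (\ref{eq:potential}) and Lemma \ref{lemma:prune}.1,
\[\rk(z^{[d]})\leqslant\rk(z_0)<\rk(c_t).\]
There are fewer than $\theta$ types and $\theta$ is regular. So $\rk(b)<\theta$ and $b$ belongs to $\M$.

Define
\[h(n,v,w)=\begin{cases}0&\text{if }m=0,\\ \langle\langle u,k\rangle,\tau(d)\rangle&\text{if }m\neq0.\end{cases}\]
Then (\ref{eq:goal}) follows from Lemma \ref{lemma:prune}.2, with (\ref{eq:potential}) for $\varepsilon=\pp$ and (\ref{eq:actual}) for $\varepsilon=\ac$.

\begin{center}
Proof that $b$ is $\nu$-thin
\end{center}

For each member of $b^\pp$ choose a $\pp$-instance that produces it and a name $z_0$ as in (\ref{eq:potential}). Colour the member with $(t,\chi_t(m,z_0))$. By the first sentence of the proof there are fewer than $\nu$ colours.

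(T1). Consider two members with the same tag and the same colour. Their chosen instances have the same $t$ and $u$, hence the same $m,d,q,k$. Let $z,z_0$ be the names belonging to the first member and $\tilde z,\tilde z_0$ those belonging to the second. By Lemma \ref{lemma:prune}.2 and (\ref{eq:potential}),
\[q\rp z^{[d]}=z_0\quad\text{and}\quad q\rp\tilde z^{[d]}=\tilde z_0.\]
Since $\chi_t(m,z_0)=\chi_t(m,\tilde z_0)$, condition (T1) for $c_t$ gives $(m)_1\rp z_0=\tilde z_0$. Therefore $k\rp z^{[d]}=\tilde z^{[d]}$.

(T2). Consider a member of $b^\ac$ and an $\ac$-instance that produces it. By Lemma \ref{lemma:prune}.2 and (\ref{eq:actual}) we have $q\ra z^{[d]}=z_1$. Condition (T2) for $c'$ gives $(m)_1\ra z_1=z_1$. Therefore $k\ra z^{[d]}=z^{[d]}$.
\end{proof}

\section{Replacement and Power Set in the model $\M$}

In this section we argue intuitionistically inside $\M$. We use only Theorem \ref{theorem:sound}, Lemmas \ref{lemma:thin} and \ref{lemma:power}, and Theorem \ref{theorem:union}. Applying Theorem \ref{theorem:union} to a pair and to the formula $z\in x$, we see that the union of two $\mu$-thin sets is $\mu$-thin, and likewise for $\theta$.

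\begin{lemma}\label{lemma:tame}
The following hold in $\M$.
\begin{enumerate}
\item Every tame set is $\mu$-thin.
\item If $s$ is $\theta$-thin, then $Rep(s)$ for every formula of the extended language, and the set $b$ in its conclusion can be taken $\theta$-thin.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $f$ be a hierarchy over $a$. We show by $\in$-induction that $f(\beta)$ is $\mu$-thin for all $\beta$ in its domain. The set $\beta$ is a subset of the domain, so it is separated and $\omega_1$-thin. For $\gamma\in\beta$ the set $\mathcal P(f(\gamma))$ is $\mu$-thin, by the inductive assumption and Lemma \ref{lemma:power}. Theorem \ref{theorem:union} for $(\omega_1,\mu,\mu)$ gives a $\mu$-thin set $b$ that includes all these power sets. The set $a$ is separated, hence $\mu$-thin, and $f(\beta)\subseteq a\cup b$. So $f(\beta)$ is $\mu$-thin.

Now let $g$ be a function whose domain is a subset of $f(\beta)$. Its domain is $\mu$-thin, and each singleton $\{g(x)\}$ is $\omega_1$-thin. By Theorem \ref{theorem:union} for $(\mu,\omega_1,\mu)$, the range of $g$ is $\mu$-thin.

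2. Suppose $(\forall x\in s)\exists!z\,\varphi(x,z)$. For each $x\in s$, all $z$ with $\varphi(x,z)$ lie in one singleton, which is $\theta$-thin. It remains to apply Theorem \ref{theorem:union} for $(\theta,\theta,\theta)$.
\end{proof}

Part 2 is the place where uniqueness is used. The premise of Collection would not bound all the witnesses for a given $x$.

\begin{theorem}\label{theorem:TD}
All axioms of $TD_R$ hold in $\M$.
\end{theorem}
\begin{proof}
This follows from Theorem \ref{theorem:sound} and Lemma \ref{lemma:tame}.
\end{proof}

For the theory $TP_R$ we pass to the hereditarily thin sets. Denote $U(x)$ the formula
\[\Th_\theta(x)\wedge(\forall y\in\tc(x))\,\Th_\theta(y).\]
We also write $x\in U$ for $U(x)$.

\begin{lemma}\label{lemma:U}
It holds in $\M$ that $U(x)\leftrightarrow\Th_\theta(x)\wedge(\forall y\in x)U(y)$. In particular, the class $U$ is transitive and contains all subsets of its elements.
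\end{lemma}
\begin{proof}
$\Rightarrow$ If $y\in x$, then $y\in\tc(x)$ and $\tc(y)\subseteq\tc(x)$.

$\Leftarrow$ By the first implication, $\{y\in\tc(x)\mid U(y)\}$ is a transitive set. It includes $x$, so it equals $\tc(x)$.
\end{proof}

\begin{theorem}\label{theorem:TP}
The relativizations to $U$ of all axioms of $TP_R$ hold in $\M$.
\end{theorem}
\begin{proof}
We use Lemma \ref{lemma:U} throughout. Extensionality and $\in$-induction hold in $U$ because $U$ is transitive. Separation holds because $U$ is closed under subsets. Pairing follows from Lemma \ref{lemma:thin}.2.

\textit{Infinity.} The set $\omega$ and its elements are separated, hence $\theta$-thin. So $\omega\in U$.

\textit{Transitive containment.} We show by $\in$-induction that $\tc(x)$ is $\theta$-thin for $x\in U$. Each element of $\tc(x)$ belongs to $x$ or to $\tc(y)$ for some $y\in x$, since the elements with this property form a transitive superset of $x$. So the claim follows from Theorem \ref{theorem:union} for $(\theta,\theta,\theta)$. All elements of $\tc(x)$ are in $U$, hence $\tc(x)\in U$.

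\textit{Replacement.} Suppose $s\in U$ and for each $x\in s$ there is a unique $y\in U$ with $\varphi^U(x,y)$. Apply Lemma \ref{lemma:tame}.2 to the formula $U(y)\wedge\varphi^U(x,y)$. It gives a $\theta$-thin set $b$ containing all these $y$. The set $\{y\in b\mid U(y)\}$ also contains them and belongs to $U$.

\textit{Power Set for tame sets.} Suppose $s\in U$ is tame in the sense of $U$. The notions of separated set, ordinal, function, domain and range are expressed by bounded formulas, so they are absolute for $U$. The only unbounded quantifier in the definition of a hierarchy is over $z$. Both sides of the equivalence in Definition \ref{def:tame}.2 imply $z\in U$, because $U$ is transitive and closed under subsets. So a hierarchy in the sense of $U$ is a hierarchy, and $s$ is tame.

By Lemmas \ref{lemma:tame}.1 and \ref{lemma:power}, the set $\mathcal P(s)$ is $\mu$-thin, hence $\theta$-thin. Its elements are in $U$. Therefore $\mathcal P(s)\in U$.
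\end{proof}

\section{The strengths of theories $TP$ and $TD$}

For a theory $A$, we denote $Con(A)$ the usual arithmetical statement of its consistency.

\begin{theorem}\label{theorem:main}
\begin{enumerate}
\item The theories $TP_C$, $TD_C$ and $ZF$ are equiconsistent.
\item $ZF\vdash Con(TP_R)$ and $ZF\vdash Con(TD_R)$.
\item If $ZF$ is consistent, then it proves neither
\[Con(TP_R)\to Con(TP_C)\quad\text{nor}\quad Con(TD_R)\to Con(TD_C).\]
\end{enumerate}
\end{theorem}
\begin{proof}
1. Both theories are subtheories of $ZF$. Conversely, Theorem \ref{theorem:int} gives a primitive recursive transformation of a derivation of $\bot$ in $ZF$ into such a derivation in either theory.

2. The domain of $\M$ is a set. So in $ZFC$ the realizability relations are defined for all formulas at once, and the proofs in sections 4--7 apply to all instances of the schemata at once. Thus, $ZFC$ proves that every theorem of $TD_R$ holds in $\M$ (Theorem \ref{theorem:TD}). The class $U$ is inhabited, so $ZFC$ also proves that every closed theorem of $TP_R$ holds in $\M$ after relativization to $U$ (Theorem \ref{theorem:TP}). Since $\bot$ does not hold in $\M$, the theory $ZFC$ proves both consistency statements. They are arithmetical, so by relativization to the constructible universe they are provable in $ZF$.

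3. Otherwise parts 1 and 2 would give $ZF\vdash Con(ZF)$, contrary to G\"odel's second incompleteness theorem.
\end{proof}

\section{Discussion}

We considered two intuitionistic set theories that have full Separation and become $ZF$ under classical logic. With Collection they have the strength of $ZF$. With Replacement they have a realizability model whose domain is a subset of $V_\theta$, where $\theta=(\beth_{\omega_1})^+$. The theory $TP_R$ keeps the whole Replacement schema, together with the true power sets iterated along all separated ordinals. The theory $TD_R$ keeps the whole Power Set axiom.

We have not proved the consistency of $IZF_R$ in $ZF$. In our argument the bound on the number of colours has to be a strong limit cardinal for Power Set (Lemma \ref{lemma:power}) and a regular cardinal for arbitrary thin unions (Theorem \ref{theorem:union}). A single bound with both properties would be inaccessible. The results do locate the remaining difficulty. If $IZF_R$ is as strong as $ZF$, then any proof of this must use Power Set for sets that are not tame, and it must also use Replacement on domains that are not tame.

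\end{document}
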